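\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[One-sided almost specification: a short proof]{A short proof of intrinsic ergodicity under one-sided almost specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga and Pavlov proved that a subshift with one-sided almost specification and a bounded mistake function has a unique measure of maximal entropy, and that this measure has strong statistical properties. We give a short proof of their theorem, with all of its conclusions. One inequality of Kraft type, applied twice, replaces both their proof of entropy minimality and their appeal to Climenhaga's tower construction. The rest is classical renewal theory.
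\end{abstract}

\maketitle

\section{Introduction}

A continuous map of a compact metric space has a topological entropy, and by the variational principle this number is the supremum of the entropies of its invariant probability measures. A measure attaining the supremum is a \textbf{measure of maximal entropy (MME)}. Following Weiss \cite{We}, one calls the system \textbf{intrinsically ergodic} when exactly one MME exists.

Every subshift on a finite alphabet has at least one MME. Parry \cite{Pa} showed that a mixing shift of finite type has only one, and Bowen \cite{Bo} extended this to systems with specification, in which any two words can be joined across a gap of fixed length. The \textbf{almost specification} property of Pfister and Sullivan \cite{PS} asks instead that words can be concatenated after a few letters of each have been changed. This does not imply uniqueness \cite{KOR,Pv16}, even if the number of changes is bounded \cite{Pv16}. Climenhaga and Pavlov found that uniqueness is restored when the changes are bounded and confined to the left-hand word, as they are for $\beta$-shifts. Their term for this one-sided property is \textbf{left almost specification (LAS)}.

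\begin{theorem}[{\cite[Theorem 1.1]{CP}}]\label{thm:main}
Let $X$ be a subshift satisfying LAS with a bounded mistake function. Then $X$ has exactly one MME $\mu$. The periodic orbit measures converge to $\mu$, the system $(X,\sigma,\mu)$ is Bernoulli, and H\"older observables have exponential decay of correlations and satisfy the central limit theorem.
\end{theorem}

The proof in \cite{CP} first restricts to the measure center and then establishes entropy minimality. That step combines a polynomial upper counting bound, a lower counting bound derived from \cite{Pv19}, and a construction that gains entropy by permuting blocks of different lengths. The language is then decomposed in the manner of \cite{CT}, and the conclusions are drawn from \cite{Cl}, which builds a strongly positive recurrent Markov shift from such a decomposition and applies the spectral gap theorem of \cite{CS}. The later criterion of Pacifico, Yang and Yang \cite{PYY} offers another route from a decomposition to uniqueness, but it does not supply the entropy gap or the rate of mixing.

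We use none of these counting bounds or criteria. Give each word $w$ the weight $e^{-|w|h(X)}$. Suppose that a prefix-closed set of words can be exited wherever a certain word $u$ could be read, in boundedly many steps and without restricting what comes next. Lemma~\ref{lem:kraft} says that the weight of this set is then at most a constant times the weight of its $u$-free subwords. Applied to a minimal language of full entropy, the lemma gives entropy minimality. Applied to the paths that avoid one distinguished follower set, it gives a uniform bound that immediately improves to an exponential tail. The MME is then an independent concatenation of return words. Apart from textbook ergodic theory, we quote only the Friedman--Ornstein theorem and Ibragimov's central limit theorem.

Lemma~\ref{lem:kraft} and these two applications are our contribution; the other ideas have earlier sources. Lemmas~\ref{lem:center} and~\ref{lem:glue} and the aperiodicity argument in \S\ref{sec:complete} are condensed from \cite[\S3]{CP}, and are proved here in full. Lemma~\ref{lem:glue} is a relative of Bertrand's construction of a synchronizing word \cite{Be} and of the half-synchronizing words of \cite{FF}. Passing to a minimal subsystem of full entropy, as in \cite{QT}, and marking positions with a word foreign to it, are also ideas used in \cite{CP}. The $k$th root trick in Lemma~\ref{lem:kraft} comes from Karush's proof of the Kraft--McMillan inequality \cite{Ka}. Treating follower sets as states of a Markov chain goes back to Hofbauer \cite{Ho}. Identifying an MME through returns to one state goes back to Gurevich \cite{Gu}; see \cite{GP,KSW} for synchronized and coded shifts. The exponential renewal estimate in \S\ref{sec:renewal} is Kendall's \cite{Ke}.

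Definitions are collected in \S\ref{sec:defs}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:main}. The routine passage from exponential mixing to statements about H\"older observables is left to \S\ref{sec:other}.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection{Symbolic dynamics}

Fix a finite alphabet $A$, and let $A^*$ be the set of finite words, including the empty one. On $A^\ZZ$ we use the metric $2^{-\min\{|k|\,:\,x_k\ne y_k\}}$ and the left shift $\sigma$. A \textbf{subshift} is a nonempty closed set $X\subset A^\ZZ$ with $\sigma X=X$. Its \textbf{language} $\LL=\LL(X)$ consists of the words occurring in its points. For $\DD\subset A^*$ we put $\DD_n=\DD\cap A^n$. We call $\DD$ \textbf{factorial} if it contains all subwords of its elements, and \textbf{prefix-closed} if it contains all their prefixes. The symbols $x_{[i,j]}$, $x_{\le i}$ and $x_{>i}$ denote the evident pieces of a point $x$.

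\begin{definition}
A \textbf{past} is a left-infinite sequence all of whose subwords lie in $\LL$. We write $X^-$ for the set of pasts; by compactness, $X^-=\{x_{\le0}:x\in X\}$. The \textbf{follower set} of $p\in X^-$ is $F(p)=\{w\in A^*: pw\in X^-\}$.
\end{definition}

For $w\in F(p)$ we have
\begin{equation}\label{eq:follow}
F(pw)=\{z: wz\in F(p)\},
\end{equation}
so $F(pw)$ depends only on $F(p)$ and $w$.

\subsection{Entropy}

The \textbf{topological entropy} is $h(X)=\lim\frac1n\log|\LL_n|=\inf\frac1n\log|\LL_n|$. We put $\lambda=e^{h(X)}\ge1$, so that
\begin{equation}\label{eq:growth}
|\LL_n|\ge\lambda^n\ \text{ for all }n,\qquad
\Lambda(t):=\sum_{w\in\LL}t^{|w|}<\infty\ \text{ for }0<t<1/\lambda .
\end{equation}

\begin{definition}
The \textbf{weight} of $\DD\subset A^*$ is $Z(\DD)=\sum_{w\in\DD}\lambda^{-|w|}\in[0,\infty]$.
\end{definition}

\begin{lemma}\label{lem:factorial}
If $\DD$ is factorial and $|\DD_k|<\lambda^k$ for some $k\ge1$, then $Z(\DD)<\infty$.
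\end{lemma}
\begin{proof}
Sum the bound $|\DD_{jk+i}|\le|\DD_k|^j|A|^i$, multiplied by $\lambda^{-jk-i}$, over $j\ge0$ and $0\le i<k$.
\end{proof}

We recall some textbook facts \cite{Pe,Wa}. For an invariant probability measure $\nu$, the sequence $\frac1nH_\nu(x_{[1,n]})$ is nonincreasing with limit $h(\nu)$, and $H_\nu(x_{[1,n]}\mid x_{\le0})=nh(\nu)$. An MME is a measure with $h(\nu)=h(X)$. Such measures exist, and almost every ergodic component of an MME is an MME.

Let $\nu$ be ergodic and $\nu(R)>0$. Write $\nu_R=\nu(\,\cdot\mid R)$, and let $n_R$ and $\sigma_R$ be the first return time and first return map of $R$. The formulas of Kac and Abramov state that
\begin{equation}\label{eq:kac}
\nu=\nu(R)\sum_{k\ge0}\sigma^k_*\big(\nu_R|_{\{n_R>k\}}\big),\quad
\int n_R\,d\nu_R=\frac1{\nu(R)},\quad
h(\sigma_R,\nu_R)=\frac{h(\nu)}{\nu(R)}.
\end{equation}

\subsection{Specification properties}

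Let $d_H$ be the Hamming distance between words of equal length, and let $B_m(y)=\{y'\in A^{|y|}:d_H(y,y')\le m\}$.

\begin{definition}
Let $g(n)/n\to0$. A subshift has \textbf{LAS with mistake function $g$} if for all $y,z\in\LL$ there is $y'\in B_{g(|y|)}(y)$ with $y'z\in\LL$.
\end{definition}

When $g$ is bounded we may take it to be a constant $m$.

\subsection{Statistical properties}

Let $\Per_n=\{x\in X:\sigma^nx=x\}$. The \textbf{periodic orbit measure} $\mu_n$ is the uniform probability measure on $\Per_n$, and convergence of measures is in the weak* topology. An invariant measure $\mu$ is \textbf{Bernoulli} if $(X,\sigma,\mu)$ is isomorphic to an i.i.d.\ process.

\begin{definition}
The measure $\mu$ has \textbf{exponential decay of correlations} if for each $\alpha>0$ there is $\theta<1$ such that all $\alpha$-H\"older $\psi_1,\psi_2$ satisfy\footnote{The exponent is left implicit in \cite{CP}, but $\theta$ has to depend on it. For the uniform measure on $\{\pm1\}^\ZZ$ and any $0<\gamma<1$, the H\"older function $\sum_{k\ge0}\gamma^kx_k$ has correlations $\gamma^{|n|}/(1-\gamma^2)$.}
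\[
\int(\psi_1\circ\sigma^n)\,\psi_2\,d\mu-\int\psi_1\,d\mu\int\psi_2\,d\mu=O(\theta^{|n|}).
\]
It satisfies the \textbf{central limit theorem} if for each H\"older $\psi$ with $\int\psi\,d\mu=0$, the sums $S_n\psi=\sum_{k=0}^{n-1}\psi\circ\sigma^k$, divided by $\sqrt n$, converge in distribution to a centered normal law of some variance $\sigma_\psi^2\ge0$.
\end{definition}

The last three conclusions of Theorem~\ref{thm:main} will follow from one estimate. Let $\|\cdot\|$ be the total variation norm. For $n\geq0$, let $\beta(n)$ be the distance in this norm between the joint law of $(x_{\le0},x_{>n})$ under $\mu$ and the product of its two marginals. The following standard proposition is derived in \S\ref{sec:other}.

\begin{proposition}\label{prop:stats}
If $\beta(n)$ decays exponentially, then $\mu$ is Bernoulli, has exponential decay of correlations, and satisfies the central limit theorem. Moreover, $\sigma_\psi=0$ if and only if $\psi$ is measurably cohomologous to a constant.
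\end{proposition}

\subsection{A uniqueness result using follower sets}

\begin{definition}
Fix $p_*\in X^-$. A past $p$ is a \textbf{reset} if $F(p)=F(p_*)$, and a word $w\in F(p_*)$ is a \textbf{loop} if $p_*w$ is a reset. For $p\in X^-$, let $\NN(p)$ be the set of $w\in F(p)$ such that $pw'$ is not a reset for any nonempty prefix $w'$ of $w$, including $w'=w$.
\end{definition}

\begin{theorem}\label{thm:renewal}
Let $X$ be a subshift, and suppose that for some choice of $p_*$,
\begin{enumerate}[label=\textup{\textbf{[\Roman*]}}]
\item\label{I} $\sup_{p\in X^-}Z(\NN(p))<\infty$;
\item\label{II} the lengths of the loops have greatest common divisor $1$.
\end{enumerate}
Then $X$ has a unique MME $\mu$, the measures $\mu_n$ converge to $\mu$, and $\beta(n)$ decays exponentially.
\end{theorem}

We prove this in \S\ref{sec:renewal}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

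In \S\S\ref{sec:irred}--\ref{sec:complete} we assume that $X$ has LAS with $g\equiv m$, and work towards \ref{I} and \ref{II}.

\subsection{Irreducible subshifts}\label{sec:irred}

We first discard the words that can occur only boundedly often.

\begin{lemma}\label{lem:center}
There is a subshift $\hat X\subset X$ that carries every invariant measure of $X$, has LAS with $g\equiv m$, and has the following property.
\begin{enumerate}[label=\textup{($*$)}]
\item\label{connect} For every $v\in\LL(\hat X)$ there is $N_v$ such that for every $z\in\LL(\hat X)$, some word $c$ with $|c|\le N_v$ satisfies $vcz\in\LL(\hat X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $v$ \emph{recurrent} if words of $\LL(X)$ can contain arbitrarily many disjoint occurrences of $v$. Subwords of recurrent words are recurrent. By the pigeonhole principle, each recurrent word can be extended by a letter on both sides to a recurrent word. Hence the recurrent words form the language of a subshift $\hat X\subset X$. By Poincar\'e recurrence, $\hat X$ carries every invariant measure.

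Given a recurrent $v$, fix $V\in\LL(X)$ containing $m+1$ disjoint occurrences of $v$, and put $N_v=|V|$. Every word of $B_m(V)$ contains $v$. So by LAS, any word of $\LL(X)$ can be extended on the left, within $\LL(X)$, by a word of the form $vc$.

Now let $y\in\LL(X)$ and let $z$ be recurrent. Starting from the empty word, alternately prepend a word of the form $zc$, using the last paragraph, and a word of $B_m(y)$, using LAS. This produces words of $\LL(X)$ with arbitrarily many disjoint subwords from the finite set $B_m(y)z$. Hence $y'z$ is recurrent for some $y'\in B_m(y)$. This proves LAS for $\hat X$, and the case $y=V$ proves \ref{connect}.
\end{proof}

Since $X$ and $\hat X$ have the same invariant measures, they have the same entropy and the same periodic points. We may therefore assume that $X=\hat X$.

\subsection{Entropy minimality}

The first lemma finds a word $r$ that can be written wherever a certain word $u$ could be, and that makes the shift forget what came before.

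\begin{lemma}\label{lem:glue}
Suppose that $\YY\subset\LL$ contains a nonempty word. Then there are nonempty words $u\in\YY$ and $r\in\LL$ such that
\begin{equation}\label{eq:glue}
wu\in\YY\ \text{ and }\ rz\in\LL\quad\Longrightarrow\quad wrz\in\LL.
\end{equation}
\end{lemma}
\begin{proof}
For nonempty $y\in\YY$ and $z\in\LL$, let $i(y,z)\le m$ be the least value of $d_H(y,y')$ among words $y'$ with $y'z\in\LL$. Let $\Delta(y,z)$ be the set of $y'$ attaining this value. Among the pairs that maximize $i$, choose $(u,v)$ with $|\Delta(u,v)|$ as small as possible.

Suppose that $wu\in\YY$ and $vz\in\LL$, and let $w'u'\in\Delta(wu,vz)$ with $|w'|=|w|$. Then $u'v\in\LL$, so
\[
i(u,v)\le d_H(u,u')\le d_H(wu,w'u')=i(wu,vz)\le i(u,v).
\]
Hence $w'=w$, $u'\in\Delta(u,v)$, and $(wu,vz)$ also maximizes $i$. Thus $\Delta(wu,vz)\subset w\Delta(u,v)$, and by the choice of $(u,v)$ the two sets are equal. Now fix any $u'\in\Delta(u,v)$ and put $r=u'v$. Since $rz\in\LL$ implies $vz\in\LL$, we obtain \eqref{eq:glue}.
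\end{proof}

The next inequality is the main tool of the paper. It holds in any subshift.

\begin{lemma}\label{lem:kraft}
Let $\DD\subset\LL$ be prefix-closed, let $u$ be a nonempty word, and let $M\ge1$ be an integer. Suppose that whenever $wu\in\DD$ and $z\in\LL$, there is a word $b$ such that
\[
|b|\le M,\qquad wb\notin\DD,\qquad wbz\in\LL.
\]
Let $\UU$ be the set of those subwords of elements of $\DD$ that do not contain $u$. Then
\[
Z(\DD)\le(1+M^2\lambda^M)\,Z(\UU).
\]
\end{lemma}
\begin{proof}
Put $\EE=\{w:wu\in\DD\}\subset\DD$. Cutting a word at its last occurrence of $u$ shows that $\DD\subset\UU\cup\EE u\,\UU$. So it suffices to prove that $Z(\EE)\le M^2\lambda^M$.

Given $w_1,\dots,w_k\in\EE$, apply the hypothesis $k$ times from right to left, starting with $z$ empty. This assigns to the tuple a word
\[
y=w_1b_1w_2b_2\cdots w_kb_k\in\LL,\qquad 1\le|b_j|\le M,\qquad w_jb_j\notin\DD.
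\]
Let $\ell$ be the length of the longest prefix of $y$ that lies in $\DD$. Since $\DD$ is prefix-closed and contains $w_1$ but not $w_1b_1$, we have $|w_1|\le\ell<|w_1|+M$. So $y$ leaves at most $M$ possibilities for $|w_1|$, and there are at most $M$ for $|b_1|$. Deleting $w_1b_1$ and repeating, we see that each $y$ is assigned to at most $M^{2k}$ tuples.

Since $|y|\le kM+\sum_j|w_j|$, it follows that for $0<t<1/\lambda$,
\[
\Big(t^M\sum_{w\in\EE}t^{|w|}\Big)^k\le M^{2k}\Lambda(t)<\infty.
\]
Take $k$th roots, let $k\to\infty$, and then let $t\uparrow1/\lambda$.
\end{proof}

Our first application is entropy minimality, in the following form.

\begin{proposition}\label{prop:minimal}
For every nonempty $u\in\LL$, the set of words of $\LL$ that do not contain $u$ has finite weight.
\end{proposition}
\begin{proof}
Call a factorial set $\YY\subset\LL$ \emph{large} if $|\YY_n|\ge\lambda^n$ for all $n\ge1$. By \eqref{eq:growth}, $\LL$ is large. The intersection of a chain of large sets is large, because each $\LL_n$ is finite. So Zorn's lemma gives a minimal large set $\YY$. For any nonempty $u\in\YY$, the words of $\YY$ not containing $u$ form a factorial set $\UU$ that is not large, and so $Z(\UU)<\infty$ by Lemma~\ref{lem:factorial}. It therefore suffices to show that $\YY=\LL$.

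Suppose that $y\in\LL\setminus\YY$, and take $u,r$ from Lemma~\ref{lem:glue}. Let $wu\in\YY$ and $z\in\LL$. Two applications of \ref{connect} give a word $b=rcyc'$ with $bz\in\LL$ and $|b|\le|r|+N_r+|y|+N_y$. Then $wbz\in\LL$ by \eqref{eq:glue}, while $wb\notin\YY$ because it contains $y$. Lemma~\ref{lem:kraft} with $\DD=\YY$ gives $Z(\YY)<\infty$. This is impossible, since $\YY$ is large.
\end{proof}

\subsection{Completion of the proof}\label{sec:complete}

Take $u,r$ from Lemma~\ref{lem:glue} with $\YY=\LL$. If $pu\in X^-$, then applying \eqref{eq:glue} to every finite suffix $w$ of $p$ shows that $pr\in X^-$ and $F(pr)=\{z:rz\in\LL\}$. Let $p_*$ be any one of these pasts $pr$. Then
\begin{equation}\label{eq:reset}
F(p_*)=\{z:rz\in\LL\},\qquad\text{and $pr$ is a reset whenever }pu\in X^-.
\end{equation}

To verify \ref{I}, fix $p\in X^-$. The set $\NN(p)\subset\LL$ is prefix-closed. Let $wu\in\NN(p)$ and $z\in\LL$. By \ref{connect} there is $b=rc$ with $bz\in\LL$ and $|b|\le M:=|r|+N_r$. Then $wbz\in\LL$ by \eqref{eq:glue}, while $wb\notin\NN(p)$ because $pwr$ is a reset by \eqref{eq:reset}. Lemma~\ref{lem:kraft} gives
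\[
Z(\NN(p))\le(1+M^2\lambda^M)\,Z\big(\{w\in\LL: w\text{ does not contain }u\}\big).
\]
The right side does not depend on $p$, and is finite by Proposition~\ref{prop:minimal}.

To verify \ref{II}, note that by \eqref{eq:reset}, $yr$ is a loop whenever $ryu\in\LL$. Use \ref{connect} to find $V\in\LL$ with $2m+1$ disjoint occurrences of $r$, and choose a letter $a$ with $Va\in\LL$. By LAS there are $V'\in B_m(V)$ and $V''\in B_m(Va)$ with $V'u,V''u\in\LL$. One of the occurrences of $r$ is unchanged in both $V'$ and $V''$. Reading from there, we get $ry'u,\,ry''u\in\LL$ with $|y''|=|y'|+1$. So there are two loops whose lengths differ by $1$.

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:renewal} and Proposition~\ref{prop:stats}.

\subsection{Proof of Theorem \ref{thm:renewal}}\label{sec:renewal}

\subsubsection*{Exponential tails}
Choose $K>1$ with $Z(\NN(p))\le K$ for all $p$, and put $\theta=1-1/K$. Fix $p$, and let $T_n$ be the weight of the words in $\NN(p)$ of length at least $n$. Each such word has the form $ww'$ with $w\in\NN_n(p)$ and $w'\in\NN(pw)$, so
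\[
T_n\le K\lambda^{-n}|\NN_n(p)|=K(T_n-T_{n+1}).
\]
Thus $T_{n+1}\le\theta T_n$, and
\begin{equation}\label{eq:tail}
|\NN_n(p)|\le\lambda^nT_n\le K\theta^n\lambda^n\qquad\text{for all $p$ and $n$.}
\end{equation}

Let $\CC$ be the set of nonempty loops that have no shorter nonempty loop as a prefix. By \eqref{eq:follow}, if $p$ is a reset, then $pw$ is a reset exactly when $w$ is a loop. So the loops are precisely the finite concatenations of words from $\CC$, and each loop factors in only one way. Hence $(\sum_{w\in\CC}t^{|w|})^k\le\Lambda(t)$ for all $k$ and all $0<t<1/\lambda$, which gives $Z(\CC)\le1$. Removing the last letter of a word of $\CC$ leaves a word of $\NN(p_*)$, so \eqref{eq:tail} gives
\[
f_n:=\lambda^{-n}|\CC_n|=O(\theta^n).
\]

\subsubsection*{Uniqueness}
Let $R=\{x\in X:x_{\le0}\text{ is a reset}\}$. This set is Borel, since $\{x:w\in F(x_{\le0})\}$ is closed for each word $w$. Let $\nu$ be an ergodic MME. If $\nu(R)=0$, then $x_{[1,n]}\in\NN_n(x_{\le0})$ almost surely, and \eqref{eq:tail} gives
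\[
n\log\lambda=H_\nu(x_{[1,n]}\mid x_{\le0})\le\log(K\theta^n\lambda^n),
\]
which fails for large $n$. Hence $\nu(R)>0$.

Cutting a $\nu_R$-typical point at its visits to $R$, we get
\[
x_{\le0}=\cdots W_{-1}W_0,\qquad x_{>0}=W_1W_2\cdots,\qquad W_j\in\CC.
\]
The sequence $(W_j)$ determines $x$, the map $\sigma_R$ shifts this sequence, and $n_R=|W_1|$. Writing $\mathbb E$ for expectation under $\nu_R$, we obtain from \eqref{eq:kac} that
\[
\mathbb E|W_1|\log\lambda=h(\sigma_R,\nu_R)\le H(W_1)\le\mathbb E|W_1|\log\lambda<\infty .
\]
Here the upper bound on $H(W_1)$ is Jensen's inequality: with $\pi(w)=\nu_R(W_1=w)$,
\[
\sum_{\pi(w)>0}\pi(w)\log\frac{\lambda^{-|w|}}{\pi(w)}\le\log\sum_{\pi(w)>0}\lambda^{-|w|}\le\log Z(\CC)\le0.
\]
So equality holds throughout. Equality in the last display means that $\pi(w)=\lambda^{-|w|}$ for every $w\in\CC$. The equality $h(\sigma_R,\nu_R)=H(W_1)$ means that the $W_j$ are independent. This determines $\nu_R$, and hence $\nu$ by \eqref{eq:kac}. So there is only one ergodic MME, and therefore only one MME. Call it $\mu$, and put $\kappa=\mu(R)$.

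\subsubsection*{Periodic orbits}
Let $a_n=\mu_R(\sigma^{-n}R)$. By the description of $\mu_R$, there are exactly $a_n\lambda^n$ loops of length $n$. The function $f(s)=\sum_nf_ns^n$ is holomorphic for $|s|<1/\theta$, with $f(1)=1$ and $f'(1)=1/\kappa$, and unique factorization gives $\sum_na_ns^n=1/(1-f(s))$ for $|s|<1$.

If $|s|\le1$ and $f(s)=1$, then $s^n=1$ whenever $f_n>0$, so $s=1$ by \ref{II}. Thus $1/(1-f(s))-\kappa/(1-s)$ is holomorphic on a disc of radius greater than $1$. After increasing $\theta<1$ if necessary, we have
\begin{equation}\label{eq:kendall}
a_n=\kappa+O(\theta^n).
\end{equation}

Repeating a loop of length $n$ gives a point of $\Per_n$, so $|\Per_n|\ge\frac\kappa2\lambda^n$ for large $n$. Since $\mu_n$ is invariant, for such $n$ and all $k\le n$ we have
\[
\tfrac1kH_{\mu_n}(x_{[1,k]})\ge\tfrac1nH_{\mu_n}(x_{[1,n]})=\tfrac1n\log|\Per_n|\ge\log\lambda+\tfrac1n\log\tfrac\kappa2 .
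\]
Letting $n\to\infty$ and then $k\to\infty$ shows that every limit point of $(\mu_n)$ is an MME. Hence $\mu_n\to\mu$.

\subsubsection*{Mixing}
Let $P$ be the law of $x_{>0}$ under $\mu$, and let $P_n$ be the law of $x_{>n}$ under $\mu_R$. Let $Q_k$ be the image of $\mu_R|_{\{|W_1|>k\}}$ under $x\mapsto x_{>k}$. Its total mass is $q_k=\sum_{j>k}f_j=O(\theta^k)$. Splitting according to the last visit to $R$ at or before time $n$ gives the first of the following identities, and \eqref{eq:kac} gives the second:
\[
P_n=\sum_{k=0}^na_{n-k}Q_k,\qquad P=\kappa\sum_{k\ge0}Q_k.
\]
By \eqref{eq:kendall}, it follows that $\|P_n-P\|=O((n+1)\theta^n)$.

Let $\tau(x)$ be the least $i\ge0$ with $\sigma^ix\in R$. By \eqref{eq:kac}, $\mu(\tau=i)=\kappa q_i$. The event $\{\tau=i\}$ is determined by $x_{\le i}$ and is contained in $\sigma^{-i}R$. Conditioned on $\sigma^{-i}R$, the halves $x_{\le i}$ and $x_{>i}$ are independent, because the $W_j$ are. So conditioned on $\tau=i\le n$, the sequence $x_{>n}$ is independent of $x_{\le0}$ and has law $P_{n-i}$. Therefore
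\[
\beta(n)\le\sum_{i=0}^n\kappa q_i\,\|P_{n-i}-P\|+2\sum_{i>n}\kappa q_i=O((n+1)^2\theta^n).
\]
This proves Theorem~\ref{thm:renewal}. \qed

\section{Other proofs}\label{sec:other}

\subsection{Two classical theorems}

Let $\mu$ be an invariant measure on a subshift. For bounded measurable $\psi$, let $\psi^{(k)}$ be its conditional expectation given $x_{[-k,k]}$. We use the following results.

\begin{theorem}[Friedman--Ornstein \cite{FO}]\label{thm:FO}
If $\beta(n)\to0$, that is, if the partition by $x_0$ is weak Bernoulli, then $\mu$ is Bernoulli.
\end{theorem}

\begin{theorem}[Ibragimov \cite{Ib}; see {\cite[\S18.6]{IL}}]\label{thm:Ib}
Suppose that $\sum_n\beta(n)<\infty$. Let $\psi$ be bounded, with $\int\psi\,d\mu=0$ and $\sum_k\|\psi-\psi^{(k)}\|_{L^1}<\infty$. Then the series $\sigma_\psi^2=\sum_{n\in\ZZ}\int(\psi\circ\sigma^n)\psi\,d\mu$ converges. If $\sigma_\psi^2>0$, then $S_n\psi/\sqrt n$ converges in distribution to the centered normal law of variance $\sigma_\psi^2$.
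\end{theorem}

Ibragimov needs only summability of the strong mixing coefficients, which are dominated by the $\beta(n)$.

\subsection{Proof of Proposition \ref{prop:stats}}

Theorem~\ref{thm:FO} gives the Bernoulli property. If $\psi$ is $\alpha$-H\"older, then $\|\psi-\psi^{(k)}\|_{L^\infty}=O(2^{-\alpha k})$. For $n>2k$, the covariance of $\psi_1^{(k)}\circ\sigma^n$ and $\psi_2^{(k)}$ is at most $\|\psi_1\|_\infty\|\psi_2\|_\infty\,\beta(n-2k-1)$ in absolute value. Taking $k=\lfloor n/3\rfloor$ gives exponential decay of correlations for $n>0$. The case $n<0$ follows by exchanging $\psi_1$ and $\psi_2$.

Now let $\psi$ be H\"older with mean zero. If $\sigma_\psi>0$, Theorem~\ref{thm:Ib} gives the central limit theorem. In all cases, exponential decay of correlations gives $\|S_n\psi\|_{L^2}^2=n\sigma_\psi^2+O(1)$. So if $\sigma_\psi=0$, then $S_n\psi$ is bounded in $L^2$ and $S_n\psi/\sqrt n\to0$ in $L^2$, as required.

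In this degenerate case, the averages $\phi_N=\frac1N\sum_{n=1}^NS_n\psi$ are also bounded in $L^2$, and $\phi_N-\phi_N\circ\sigma=\psi-\frac1N(S_N\psi)\circ\sigma\to\psi$. Any weak limit point $\phi$ of $(\phi_N)$ therefore satisfies $\psi=\phi-\phi\circ\sigma$.

Conversely, suppose that $\psi=\phi-\phi\circ\sigma+c$ with $\phi$ measurable and $c$ constant. Then the sequence $S_n\psi-nc$ is tight. Since $S_n\psi/n\to0$ in $L^2$, we get $c=0$. So $S_n\psi/\sqrt n\to0$ in probability, and $\sigma_\psi=0$. \qed

\begin{thebibliography}{99}

\bibitem{Be} A. Bertrand, \emph{Specification, synchronisation, average length}, Coding Theory and Applications, Lecture Notes in Comput. Sci. 311, Springer, 1988, 86--95.

\bibitem{Bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

\bibitem{Cl} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. \textbf{364} (2018), 441--504.

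\bibitem{CP} V. Climenhaga and R. Pavlov, \emph{One-sided almost specification and intrinsic ergodicity}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2456--2480; arXiv:1605.05354.

\bibitem{CT} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012), 785--817.

\bibitem{CS} V. Cyr and O. Sarig, \emph{Spectral gap and transience for Ruelle operators on countable Markov shifts}, Comm. Math. Phys. \textbf{292} (2009), 637--666.

\bibitem{FF} D. Fiebig and U.-R. Fiebig, \emph{Covers for coded systems}, Contemp. Math. \textbf{135} (1992), 139--179.

\bibitem{FO} N. A. Friedman and D. S. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. \textbf{5} (1970), 365--394.

\bibitem{GP} F. Garc\'ia-Ramos and R. Pavlov, \emph{Extender sets and measures of maximal entropy for subshifts}, J. Lond. Math. Soc. \textbf{100} (2019), 1013--1033.

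\bibitem{Gu} B. M. Gurevich, \emph{Shift entropy and Markov measures in the space of paths of a countable graph}, Dokl. Akad. Nauk SSSR \textbf{192} (1970), 963--965.

\bibitem{Ho} F. Hofbauer, \emph{$\beta$-shifts have unique maximal measure}, Monatsh. Math. \textbf{85} (1978), 189--198.

\bibitem{Ib} I. A. Ibragimov, \emph{Some limit theorems for stationary processes}, Teor. Veroyatnost. i Primenen. \textbf{7} (1962), 361--392.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, 1971.

\bibitem{Ka} J. Karush, \emph{A simple proof of an inequality of McMillan}, IRE Trans. Inform. Theory \textbf{7} (1961), 118.

\bibitem{Ke} D. G. Kendall, \emph{Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices}, Probability and Statistics: The Harald Cram\'er Volume, Almqvist \& Wiksell, 1959, 139--161.

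\bibitem{KSW} T. Kucherenko, M. Schmoll and C. Wolf, \emph{Ergodic theory on coded shift spaces}, Adv. Math. \textbf{457} (2024); arXiv:2310.18855.

\bibitem{KOR} D. Kwietniak, P. Oprocha and M. Rams, \emph{On entropy of dynamical systems with almost specification}, Israel J. Math. \textbf{213} (2016), 475--503.

\bibitem{PYY} M. J. Pacifico, F. Yang and J. Yang, \emph{Existence and uniqueness of equilibrium states for systems with specification at a fixed scale: an improved Climenhaga--Thompson criterion}, Nonlinearity \textbf{35} (2022), 5963--5992.

\bibitem{Pa} W. Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math. Soc. \textbf{112} (1964), 55--66.

\bibitem{Pv16} R. Pavlov, \emph{On intrinsic ergodicity and weakenings of the specification property}, Adv. Math. \textbf{295} (2016), 250--270.

\bibitem{Pv19} R. Pavlov, \emph{On controlled specification and uniqueness of the equilibrium state in expansive systems}, Nonlinearity \textbf{32} (2019), 2441--2466.

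\bibitem{Pe} K. Petersen, \emph{Ergodic Theory}, Cambridge University Press, 1983.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.

\bibitem{QT} A. Quas and P. Trow, \emph{Subshifts of multi-dimensional shifts of finite type}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 859--874.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{We} B. Weiss, \emph{Intrinsically ergodic systems}, Bull. Amer. Math. Soc. \textbf{76} (1970), 1266--1269.

\end{thebibliography}

\end{document}
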